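\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\PA}{\mathcal{P}}
\newcommand{\Qa}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Lam}{\Lambda^k_{sph}}
\newcommand{\Ds}{\Delta^{sph}_k}
\newcommand{\Ls}{L^{sph}_k}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\tp}{top}

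\title{On the spherical partition algebra in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spherical partition algebra $\SP_k(t)$ can be defined over any field $F$, with $t\in F$ in characteristic zero and $t\in\Z_p$ in characteristic $p$. Its simple modules and decomposition numbers were known over $\mathbb C$ for $t\neq0$. We remove both restrictions. For every field and every $t$ we classify the simple modules and the blocks, and we decide when the algebra is semisimple and when it is quasi-hereditary. We give the decomposition numbers explicitly in characteristic $0$ or $p>k$. For $p\le k$ we identify them with decomposition numbers of Schur algebras, all of which occur. We also prove a conjecture of Orme\~no Bast\'ias, Martin and Ryom-Hansen on the simple modules appearing in symmetric powers.
\end{abstract}

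\section{Introduction}

The \emph{partition algebra} $\PA_k$ has its origin in the work of Martin and of Jones on the Potts model. It centralizes the action of $\Si_n$ on the tensor powers of the permutation module $V_n$, and its complex representation theory is well understood, see \cite{Ma}, \cite{DW}, \cite{HR}. Passing from tensor powers to symmetric powers leads to the \emph{spherical partition algebra}
\begin{equation}
\SP_k=e_k\PA_ke_k,\qquad e_k=\frac1{k!}\sum_{\sigma\in\Si_k}\sigma,
\end{equation}
of Orme\~no Bast\'ias, Martin and Ryom-Hansen \cite{OMR}. Their main theorem, in \cite[\S8]{OMR}, gives the simple modules and decomposition numbers of $\SP_k(t)$ over $\mathbb C$ for $t\ne0$. The simple modules are indexed by the set of partitions
\begin{equation}
\Lam=\{\lambda\mid \lambda_1+2\lambda_2+3\lambda_3+\dots\le k\},
\end{equation}
and every cell module has at most two composition factors.

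\medskip
Here we treat all fields and all parameters. In characteristic $p\le k$ the idempotent $e_k$ does not exist, but $\SP_k$ has a form over the ring of integer-valued polynomials, and this can be specialized at any $t\in\Z_p$. The resulting algebras include $\End_{F\Si_n}(S^kV_n)$ for all $n\ge2k$. They have cell modules $\Ds(\lambda)$, for $\lambda\in\Lam$, with quotients $\Ls(\lambda)$ that are simple or zero.

\medskip
Our first main result is Theorem \ref{simples}. Let $p>0$ and let $q$ be the smallest power of $p$ that does not divide $k$. Then
\begin{equation}\label{i1}
\Ls(\lambda)=0\iff q\text{ divides }t\text{ and every part of }\lambda,
\end{equation}
and $\SP_k(t)$ is quasi-hereditary if and only if $q\nmid t$. In Theorem \ref{dec} we obtain, whenever $\Ls(\mu)\neq0$,
\begin{equation}\label{i2}
[\Ds(\lambda):\Ls(\mu)]=d_{\lambda[n],\mu[n]}.
\end{equation}
The right-hand side is a decomposition number of the Schur algebra, $\lambda[n]=(n-|\lambda|,\lambda_1,\lambda_2,\dots)$, and $n\ge 2k$ is any integer congruent to $t$ modulo a power of $p$ exceeding $k$. For $p=0$ or $p>k$, Theorem \ref{chains} gives a closed formula for the decomposition numbers and a resolution of each simple module, for all $t$ including $t=0$. For $p\le k$ we do not give a closed formula. By Corollary \ref{universal}, one valid for all $k$ would solve the decomposition problem for all Schur algebras.

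\medskip
The blocks can nevertheless be described completely. They are in general finer than the classes given by $p$-cores, and Theorem \ref{blocks} computes them by a short recursion on cores. We deduce that $\SP_k(t)$ is semisimple exactly when
\begin{equation}\label{i3}
t\notin\{0,1,\dots,2k-2\}\text{ in }F,\qquad\text{or}\qquad p=k=2\text{ and }t\equiv3\pmod4 .
\end{equation}
In Theorem \ref{conj} we also prove the conjecture stated at the end of \cite[\S8]{OMR}, with an isomorphism of modules in place of the conjectured equality of dimensions.

\medskip
Several of our tools come from earlier work. The structure constants of Section \ref{s:int} are those of the multiset partition algebra of Narayanan, Paul and Srivastava \cite{NPS}, which Wilson identified with $\SP_k$ in characteristic zero, as reported in \cite{OMR}. Interpolation of Schur algebras over integer-valued polynomials is due to Martin and Woodcock \cite{MW} and to Harman \cite{Ha1}; see \cite{DK} for recent work in characteristic zero. Donkin \cite{Do} proved that the endomorphism algebra of any Young permutation module is a cellular truncation of a Schur-type algebra. He described its simple modules and its quasi-heredity by the existence of certain weak $p$-adic expansions. Once the integral form is in place, \eqref{i2} is an application of this point of view, while \eqref{i1} solves Donkin's existence condition in closed form for symmetric powers.

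For $\PA_k$ itself, the cases $t=0$ and $p>k$ were studied in \cite{DW}, \cite{CO}, \cite{Ki}, \cite{Sh}, and the blocks were found in \cite{BDK}. Blocks of quasi-hereditary truncations of Schur algebras were studied by Mathas and Soriano \cite{MS}, and our use of Jantzen coefficients follows \cite{LM} and \cite{MS}. We do not use the classification in \cite{MS}. We derive the recursion for our poset directly and then carry it over to $\SP_k(t)$, which need not be quasi-hereditary.

\medskip
The paper is arranged as follows. Section \ref{s:not} collects notation and quoted results. Section \ref{s:int} constructs the integral form, and Section \ref{s:sw} proves the conjecture of \cite{OMR}. Sections \ref{s:cell}, \ref{s:dec} and \ref{s:bl} treat the simple modules, the decomposition numbers and the blocks. Section \ref{s:ms} extends the modular results to the algebras of Orellana and Zabrocki \cite{OZ}.

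\section{Basic notation}\label{s:not}

Throughout, $k\ge1$ and $F$ is a field of characteristic $p\ge0$. For $p>0$ we write $\val$ for the $p$-adic valuation.

Let $\Par_n$ be the set of partitions of $n$. For a partition $\lambda$ of length $\ell(\lambda)$ we put $\lambda_i=0$ for $i>\ell(\lambda)$, and
\begin{equation}
T_i(\lambda)=\sum_{j>i}\lambda_j,\qquad b(\lambda)=\sum_{i\ge1}(i-1)\lambda_i=\sum_{i\ge1}T_i(\lambda).
\end{equation}
We use the same definition of $b$ for weights. Partitions are added componentwise. In $\Par_n$, the dominance relation $\lambda\unrhd\mu$ means that $T_i(\lambda)\le T_i(\mu)$ for all $i$. Hence
\[
\Pi(n,k)=\{\lambda\in\Par_n\mid b(\lambda)\le k\}
\]
is closed upwards. For $n\ge2k$ the map $\lambda\mapsto\lambda[n]$ is a bijection $\Lam\to\Pi(n,k)$. We write $\lambda\succeq\mu$ if $\lambda[n]\unrhd\mu[n]$; this does not depend on $n$. We write $S(\lambda)$ for the Specht module in characteristic zero, and $\Delta_k(\lambda)$, $L_k(\lambda)$ for the cell modules and simple modules of $\PA_k(t)$, as in \cite{OMR}. If $t=0$ in $F$, we set $L_k(\emptyset)=0$.

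\medskip
The elements of $\B(\lambda)=\{\lambda_i-i\mid i\ge1\}$ are the \emph{beads} of $\lambda$, and the other integers are its \emph{gaps}. Moving a bead up by $h$ into a gap adds a rim hook with $h$ nodes. For $p>0$, the residue classes modulo $p$ are called \emph{runners}. Sliding all beads down their runners as far as possible gives the \emph{$p$-core} $\gamma$ of $\lambda$, and the \emph{$p$-weight} $w$ is defined by $|\lambda|=|\gamma|+pw$.

\medskip
Let $E=F^m$ with $m\ge n$, and let $\Sc=\End_{F\Si_n}(E^{\otimes n})$ be the Schur algebra, with weight idempotents $1_\alpha$. For $\lambda\in\Par_n$, let $W(\lambda)$ be the Weyl module and $L(\lambda)$ its simple head. The numbers $d_{\lambda\mu}=[W(\lambda):L(\mu)]$ depend only on $\lambda$, $\mu$ and $p$, and vanish unless $\lambda\unrhd\mu$. We use the following standard facts, see \cite{Gr}, \cite{Mat}, \cite{Jan}.

\begin{description}
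\item[(S1)] $\Sc$ is cellular with cell modules $W(\lambda)\cong\Sc1_\lambda/\sum_{\mu\rhd\lambda}\Sc1_\mu\Sc1_\lambda$. The module $W(\lambda)$ is obtained by base change from a lattice in $\Hom_{\Q\Si_n}(S(\lambda),(\Q^m)^{\otimes n})$, and $\dim1_\alpha W(\lambda)$ is the Kostka number $K_{\lambda\alpha}$.
\item[(S2)] If $\epsilon$ is a sum of weight idempotents, then $\epsilon\Sc\epsilon$ is cellular. Its cell modules are the nonzero $\epsilon W(\lambda)$, and the nonzero $\epsilon L(\lambda)$ are its simple modules, without repetition. See \cite[Chapter 6]{Gr} and \cite[Proposition 4.3]{KX1}.
\item[(S3)] For $p>0$, the weights of the $GL_m$-module $L(p\lambda)$ are the weights of $L(\lambda)$ multiplied by $p$.
\end{description}

We also need Jantzen's sum formula \cite[II.8.19]{Jan}. Let $p>0$ and $x_i=\lambda_i-i$. There is a filtration $\operatorname{rad}W(\lambda)=W(\lambda)^1\supseteq W(\lambda)^2\supseteq\cdots$ such that
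\begin{equation}\label{jantzen}
\sum_{u\ge1}\ch W(\lambda)^u=\sum_{i<j\le m}\ \sum_{0<h<x_i-x_j}\val(h)\,\chi(x_1,\dots,x_j+h,\dots,x_i-h,\dots,x_m).
\end{equation}
Here $x_j+h$ stands in place $i$ and $x_i-h$ in place $j$. The function $\chi$ is alternating, and $\chi(\mu_1-1,\dots,\mu_m-m)=\ch W(\mu)$. Write the right-hand side as $\sum_\mu J_{\lambda\mu}\ch W(\mu)$, and call $\lambda,\mu\in\Par_n$ \emph{adjacent} if $J_{\lambda\mu}\ne0$ or $J_{\mu\lambda}\neq0$. A given $\mu$ receives contributions only from one pair $i<j$ and from two values $h$ and $x_i-x_j-h$, with opposite signs. Thus $\lambda$ and $\mu$ are adjacent if and only if
\begin{equation}\label{adj}
\B(\lambda)\setminus\B(\mu)=\{x,x'\},\qquad \B(\mu)\setminus\B(\lambda)=\{y,y'\},\qquad \val(x-y)\ne\val(x-y')
\end{equation}
for four distinct integers $x,x',y,y'$. In this case $x+x'=y+y'$, the two partitions have the same $p$-core, and the one containing the largest of the four beads dominates the other.

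\section{The integral form of the spherical partition algebra}\label{s:int}

Over any commutative ring, $S^jV_n$ is the permutation module on the monomials $v^f=v_1^{f(1)}\cdots v_n^{f(n)}$ of degree $j$. Put $Y_n=\bigoplus_{j=0}^kS^jV_n$. For two monomials in $Y_n$, let $\type(f,g)$ be the multiset of those pairs $[f(i),g(i)]$ that differ from $[0,0]$. This is a bipartite partition with at most $2k$ parts, and it determines the $\Si_n$-orbit of $(f,g)$. For $n\ge2k$ the set of types does not depend on $n$, and $\End_{\Si_n}(Y_n)$ has the basis $\{\xi_c\}$ given by
\begin{equation}
\xi_c\,v^g=\sum_{\type(f,g)=c}v^f .
\end{equation}
Let $R\subset\Q[x]$ be the ring of integer-valued polynomials.

\begin{lemma}\label{poly}
The coefficient of $\xi_{c''}$ in $\xi_c\xi_{c'}$ has the form $\sum_{j=0}^kN_j\binom{n-s}{j}$, where the integers $s$ and $N_j$ do not depend on $n\ge2k$.
\end{lemma}

\begin{proof}
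Fix $(f,f')$ of type $c''$, and let $I$ be the set of the $s$ indices at which $f$ or $f'$ is nonzero. The coefficient counts the $g$ with $\type(f,g)=c$ and $\type(g,f')=c'$. Such a $g$ is given by its restriction to $I$, a set of $j\le k$ indices outside $I$, and a sequence of $j$ positive values. The two conditions do not involve the choice of the set.
\end{proof}

\begin{definition}
Let $\Qa_k$ be the $R$-algebra with basis $\{\xi_c\}$ and structure constants $\sum_jN_j\binom{x-s}{j}$. For a partition $\nu$ with $|\nu|\le k$, let $\pi_\nu$ be the idempotent $\xi_c$ with $c=\{[\nu_i,\nu_i]\}$. We put $\eta=\sum_{\nu\in\Par_k}\pi_\nu$ and $\SP_k=\eta\Qa_k\eta$.
\end{definition}

The algebra axioms hold because they hold at every $x=n\ge2k$. A \emph{parameter} is an element $t\in F$ if $p=0$, and an element $t\in\Z_p$ if $p>0$. Evaluation at $t$, followed by reduction modulo $p$ when $p>0$, is a ring homomorphism $R\to F$, and we obtain $F$-algebras $\Qa_k(t)$ and $\SP_k(t)$. For $p>0$, let $p^N$ be the smallest power of $p$ exceeding $k$. We call an integer $n$ \emph{admissible} if $n\ge2k$ and $n\equiv t\pmod{p^N}$.

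\begin{theorem}\label{form}\leavevmode
\begin{description}
\item[a)] If $p=0$ or $p>k$, then $\SP_k(t)\cong e_k\PA_k(t)e_k$.
\item[b)] If $p>0$ and $n$ is admissible, then $\Qa_k(t)\cong\End_{F\Si_n}(Y_n)$ and $\SP_k(t)\cong\End_{F\Si_n}(S^kV_n)$.
\end{description}
\end{theorem}

\begin{proof}
We use the orbit basis $\{o_d\}$ of $\PA_k$ over $\Z[x]$, indexed by set partitions $d$, see \cite{BH}. It is permuted by $\Si_k\times\Si_k$. The element $o_d$ acts on $V_n^{\otimes k}$ by the matrix whose $(\mathbf i,\mathbf j)$-entry is $1$ if the equalities among the indices in $(\mathbf i,\mathbf j)$ are exactly those given by $d$, and is $0$ otherwise. In characteristic zero this action is faithful for $n\geq 2k$.

The $\Si_k\times\Si_k$-orbits of set partitions correspond to the types $c$ for $S^kV_n$. So the orbit sums $O_c$ form a basis of $e_k\PA_ke_k$ over $\Z[1/k!][x]$. Let $u_f$ be the sum of the distinct basis tensors of content $f$. The $u_f$ form a basis of $e_kV_n^{\otimes k}$, and
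\[
O_cu_g=\kappa_c\sum_{\type(f,g)=c}u_f,\qquad\text{where }\kappa_c=\frac{k!}{\prod_iy_i!}\text{ for }c=\{[x_i,y_i]\}.
\]
Hence the elements $O_c/\kappa_c$ and $\xi_c$ have the same structure constants at all $x=n\ge2k$, and therefore identically. This proves a).

In characteristic $p$ we have $(1+z)^{p^N}=1+z^{p^N}$. So for $j\le k$ the residue of $\binom xj$ modulo $p$ depends only on $x$ modulo $p^N$. Now b) follows from Lemma \ref{poly}.
\end{proof}

\section{Schur--Weyl duality for $\SP_k(n)$}\label{s:sw}

In this section $p=0$ and $n\ge1$ is arbitrary. For $\mu\in\Pi(n,k)$, let $G_k(\mu)=\Hom_{\Si_n}(S(\mu),S^kV_n)$ and $\overline\mu=(\mu_2,\mu_3,\dots)$. It is conjectured in \cite{OMR} that $\dim G_k(\mu)=\dim e_kL_k(\overline\mu)$. This follows from the corresponding description of tensor space, which is used in \cite{BDO} and for which we include a proof.

\begin{theorem}\label{conj}
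For all $\mu\in\Pi(n,k)$ there is an isomorphism of $\SP_k(n)$-modules $G_k(\mu)\cong e_kL_k(\overline\mu)$.
\end{theorem}

\begin{proof}
Let $l=|\overline\mu|\le k$ and $H=\Hom_{\Si_n}(S(\mu),V_n^{\otimes k})$. As $G_k(\mu)=e_kH$, it suffices to show that $H\cong L_k(\overline\mu)$. Since $\PA_k(n)$ maps onto $\End_{\Si_n}(V_n^{\otimes k})$, see \cite{HR}, the module $H$ is simple or zero.

For $0\le j\le k$, let $\epsilon_j$ be $n^{j-k}$ times the diagram whose blocks are $\{i,i'\}$ for $i\le j$ together with singletons. This idempotent projects $V_n^{\otimes k}$ onto a copy of $V_n^{\otimes j}$, so $\epsilon_jH=\Hom_{\Si_n}(S(\mu),V_n^{\otimes j})$. The basis tensors with a given pattern of $i$ distinct indices span a permutation module of type $(n-i,1^i)$, which contains $S(\mu)$ only if $i\ge l$. Therefore $\epsilon_jH=0$ for $j<l$, and only the tensors with $l$ distinct indices contribute to $\epsilon_lH$. As an $\Si_n\times\Si_l$-module these span
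\[
\bigoplus_{\nu\in\Par_l}\operatorname{Ind}_{\Si_l\times\Si_{n-l}}^{\Si_n}\bigl(S(\nu)\otimes F\bigr)\otimes S(\nu).
\]
By Pieri's rule, $S(\mu)$ occurs in the summand for $\nu$ only if $\nu_i\ge\mu_{i+1}$ for all $i$. This forces $\nu=\overline\mu$, and then it occurs once. Thus $\epsilon_lH\cong S(\overline\mu)$ as an $\Si_l$-module.

In particular $H\cong L_k(\nu)$ for some $\nu$. By the construction of the cell modules, $\epsilon_jL_k(\nu)=0$ for $j<|\nu|$, and $\epsilon_{|\nu|}L_k(\nu)\cong S(\nu)$. Comparing with the above gives $|\nu|=l$ and then $\nu=\overline\mu$.
\end{proof}

For $n\ge2k$ the algebra $\PA_k(n)$ is semisimple, and so $G_k(\lambda[n])\cong e_k\Delta_k(\lambda)$ for $\lambda\in\Lam$.

\section{Cellularity and the simple modules of $\SP_k(t)$}\label{s:cell}

Let $p>0$, let $n$ be admissible, and take $m\ge n$, so that $m\ge k+1$. Let $\varepsilon_1,\dots,\varepsilon_m$ be the standard basis of $E$. The $\Si_n$-linear map $v^f\mapsto\varepsilon_{f(1)+1}\otimes\dots\otimes\varepsilon_{f(n)+1}$ identifies $S^jV_n$, for $j\le k$, with the sum of the weight spaces of $E^{\otimes n}$ with $b(\alpha)=j$. By Theorem \ref{form},
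\begin{equation}\label{trunc}
\Qa_k(t)\cong\zeta\Sc\zeta,\qquad \SP_k(t)\cong\eta\Sc\eta,\qquad\text{where }\zeta=\sum_{b(\alpha)\le k}1_\alpha,\quad\eta=\sum_{b(\alpha)=k}1_\alpha .
\end{equation}
For $\lambda\in\Lam$ we define
\begin{equation}
\Ds(\lambda)=\eta W(\lambda[n]),\qquad \Ls(\lambda)=\eta L(\lambda[n]).
\end{equation}

These modules do not depend on the choice of $n$. Indeed, $1_{\lambda[n]}$ is the idempotent $\pi_\nu$ for the partition $\nu$ having $\lambda_i$ parts equal to $i$, and this $\nu$ does not involve $n$. Since $\Pi(n,k)$ is closed upwards, (S1) gives
\[
\zeta W(\lambda[n])\cong\Qa_k(t)1_{\lambda[n]}\Big/\sum_{\mu\succ\lambda}\Qa_k(t)1_{\mu[n]}\Qa_k(t)1_{\lambda[n]},
\]
and $\zeta L(\lambda[n])$ is the head of this module. Note also that, by (S1) and Section \ref{s:sw}, $\Ds(\lambda)$ is a reduction modulo $p$ of the cell module $e_k\Delta_k(\lambda)$ of \cite{OMR} at $x=n$.

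\begin{lemma}\label{weights}
Let $\mu\in\Par_n$, and let $p^e$ be the largest power of $p$ dividing all parts of $\mu$.
\begin{description}
\item[a)] $\eta W(\mu)\ne0$ if and only if $b(\mu)\le k$.
\item[b)] $\eta L(\mu)\ne0$ if and only if $b(\mu)\le k$ and $p^e$ divides $k$.
\end{description}
\end{lemma}

\begin{proof}
Every weight $\alpha$ of $W(\mu)$ is obtained from $\mu$ by subtracting simple roots, so $b(\alpha)\ge b(\mu)$. We may therefore assume that $b(\mu)\le k$.

We prove b) first. By (S3), all weights of $L(\mu)$ are divisible by $p^e$, so the condition $p^e\mid k$ is necessary. If it holds, (S3) allows us to replace $\mu$ and $k$ by $\mu/p^e$ and $k/p^e$, keeping $m$ fixed. So we may assume that $e=0$. Let $i$ be the largest index with $p\nmid\mu_i$, and put $j=i+k-b(\mu)$. As $b(\mu)\ge i-1$, we have $i\le j\le k+1\le m$. If $j=i$, then $b(\mu)=k$ and we are done. Otherwise, let $u$ be a highest weight vector of $L(\mu)$ and let $E_{ij},E_{ji}\in\mathfrak{gl}_m$ be matrix units. Since $p\mid\mu_j$,
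\[
E_{ij}E_{ji}u=(\mu_i-\mu_j)u\ne0 .
\]
Hence $E_{ji}u$ is a nonzero vector whose weight $\alpha$ satisfies $b(\alpha)=b(\mu)+j-i=k$.

For a), the character of $W(\mu)$ does not depend on the field, and the same argument applies in characteristic zero with $i=\ell(\mu)$.
\end{proof}

\begin{theorem}\label{simples}
Let $p>0$ and $t\in\Z_p$, and let $q$ be the smallest power of $p$ that does not divide $k$.
\begin{description}
\item[a)] $\SP_k(t)$ is cellular on $(\Lam,\succeq)$, with the nonzero cell modules $\Ds(\lambda)$.
\item[b)] $\Ls(\lambda)=0$ if and only if $q$ divides $t$ and every part of $\lambda$. The remaining $\Ls(\lambda)$ form a complete set of pairwise non-isomorphic simple $\SP_k(t)$-modules.
\item[c)] $\SP_k(t)$ is quasi-hereditary if and only if $q\nmid t$. Otherwise it has infinite global dimension.
\end{description}
\end{theorem}

\begin{proof}
Part a) follows from \eqref{trunc}, (S2) and Lemma \ref{weights}. By the same Lemma, $\Ls(\lambda)=0$ exactly when $q$ divides every part of $\lambda[n]$, that is, when $q$ divides $n$ and every part of $\lambda$. Since $q/p\le k<p^N$ we have $q\le p^N$, so $q\mid n$ is equivalent to $q\mid t$. This proves b).

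By \cite{KX2}, a cellular algebra is quasi-hereditary if it has as many simple modules as nonzero cell modules, and otherwise it has infinite global dimension and is not quasi-hereditary for any order. If $q\nmid t$, no $\Ls(\lambda)$ vanishes, while if $q\mid t$, then $\Ls(\emptyset)=0$. This proves c).
\end{proof}

\section{The decomposition numbers for $\SP_k(t)$}\label{s:dec}

\begin{theorem}\label{dec}
Let $p>0$, let $n$ be admissible, and let $D$ be the unitriangular matrix $(d_{\lambda[n],\mu[n]})_{\lambda,\mu\in\Lam}$.
\begin{description}
\item[a)] If $\Ls(\mu)\ne0$, then $[\Ds(\lambda):\Ls(\mu)]=d_{\lambda[n],\mu[n]}$. So the decomposition matrix of $\SP_k(t)$ is obtained from $D$ by deleting the columns singled out in \eqref{i1}.
\item[b)] $\displaystyle\dim\Ls(\lambda)=\sum_{\mu\in\Lam}(D^{-1})_{\lambda\mu}\sum_{b(\alpha)=k}K_{\mu[n],\alpha}$.
\end{description}
\end{theorem}

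\begin{proof}
Apply the exact functor $M\mapsto\eta M$ to a composition series of $W(\lambda[n])$. The factors with labels outside $\Pi(n,k)$ vanish by Lemma \ref{weights}, so $[\Ds(\lambda)]=\sum_{\mu\in\Lam}D_{\lambda\mu}[\Ls(\mu)]$ in the Grothendieck group. Part a) now follows from Theorem \ref{simples}, and b) follows by inverting $D$ and using (S1).
\end{proof}

\begin{corollary}\label{universal}
Let $l\geq1$, and let $k\ge l(l+1)/2$ be divisible by a power of $p$ that is at least $l$. Then for every $t\in\Z_p$ and all $\lambda,\mu\in\Par_l$ we have $[\Ds(\lambda):\Ls(\mu)]=d_{\lambda\mu}$.
\end{corollary}

\begin{proof}
We have $\Par_l\subseteq\Lam$ and $q>l$, so $\Ls(\mu)\ne0$. By James's row removal theorem \cite{Ja}, deleting equal first rows does not change a decomposition number. Hence $d_{\lambda[n],\mu[n]}=d_{\lambda\mu}$.
\end{proof}

We now suppose that $p=0$ or $p>k$. For $p=0$ we put $\Ds(\lambda)=e_k\Delta_k(\lambda)$ and $\Ls(\lambda)=e_kL_k(\lambda)$. Following \cite{Ma} and \cite{OMR}, we call $(\lambda,\mu)$ a \emph{$t$-pair} if $\mu$ is obtained from $\lambda$ by adding at least one node, all added nodes lie in a single row $i$, and
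\begin{equation}\label{pair}
|\lambda|+\mu_i-i=t\quad\text{in }F.
\end{equation}
For $|\mu|\le k$ the integer $|\lambda|+\mu_i-i$ lies in $\{0,1,\dots,2k-2\}$, because $i\le|\lambda|+1\le k$.

\begin{theorem}\label{chains}
Suppose that $p=0$ or $p>k$. Let $t$ be any parameter and let $\lambda\in\Lam$.
\begin{description}
\item[a)] $\Ls(\lambda)=0$ if and only if $\lambda=\emptyset$ and $t=0$ in $F$. The remaining $\Ls(\lambda)$ form a complete set of pairwise non-isomorphic simple modules.
\item[b)] There is at most one $\mu\in\Lam$ such that $(\lambda,\mu)$ is a $t$-pair. If there is none, then $\Ds(\lambda)=\Ls(\lambda)$. If there is one, then there is an exact sequence
\[0\to\Ls(\mu)\to\Ds(\lambda)\to\Ls(\lambda)\to0 .\]
\item[c)] Let $\lambda=\mu^1,\mu^2,\dots,\mu^a$ be the longest sequence in $\Lam$ starting at $\lambda$ in which each $(\mu^i,\mu^{i+1})$ is a $t$-pair. Then there is an exact sequence
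\[0\to\Ds(\mu^a)\to\dots\to\Ds(\mu^1)\to\Ls(\lambda)\to0 .\]
\end{description}
\end{theorem}

\begin{proof}
Part c) follows by splicing the sequences in b). We prove a) and b), first for $p>k$. Then $q=p$, and a) is a special case of Theorem \ref{simples}.

Let $n$ be admissible, and let $\gamma$ and $w$ be the $p$-core and $p$-weight of $\lambda[n]$. The beads of $\lambda[n]$ are $n-|\lambda|-1$ together with $\B'(\lambda)=\{\lambda_i-i-1\mid i\ge1\}$. As $|\lambda|<p$, the partition $\lambda$ is a $p$-core, so only the largest bead moves when we form $\gamma$. Replacing $n$ by $n+p$ keeps $\gamma$ and increases $w$ by one, so we may assume that $p\nmid w$.

Let $z_1>\dots>z_p$ be the largest beads of $\gamma$ on the $p$ runners, and define $\lambda^j$ by $\B'(\lambda^j)=\B(\gamma)\setminus\{z_j\}$. Then $\lambda^1\subset\dots\subset\lambda^p$, so those lying in $\Lam$ are $\lambda^1,\dots,\lambda^s$ for some $s$. By the previous paragraph, the elements of $\Pi(n,k)$ with core $\gamma$ are exactly $\lambda^1[n],\dots,\lambda^s[n]$, and the largest bead of $\lambda^j[n]$ is $z_j+pw$. If $s>1$, then $z_1-z_s$ is a hook length of $\lambda^s$, and so it is less than $p$. It follows that $z_1,\dots,z_s$ are the $s$ largest beads of $\gamma$.

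For $j<s$, therefore, $\lambda^{j+1}$ is obtained from $\lambda^j$ by adding nodes in row $j$, and
\[\lambda^{j+1}_j-j-1=z_j\equiv n-|\lambda^j|-1\pmod p .\]
So $(\lambda^j,\lambda^{j+1})$ is a $t$-pair. Conversely, let $(\lambda^j,\mu)$ be a $t$-pair with $\mu\in\Lam$. By \eqref{pair}, the two beads that move in passing from $\lambda^j[n]$ to $\mu[n]$ exchange their runners. Hence $\mu[n]$ has core $\gamma$, and $\mu=\lambda^{j'}$ with $j'>j$. As only one row changes, $j'=j+1$.

Let $i<j\le s$. The first and the $j$th beads of $\lambda^i[n]$ are $z_i+pw$ and $z_j$. The terms of \eqref{jantzen} that produce $\lambda^j[n]$ from $\lambda^i[n]$ are $h=z_i-z_j$, of valuation $0$, and $h=pw$, of valuation $1$. In the latter, $z_i$ stands in place $j$ and has to be moved past $z_{i+1},\dots,z_{j-1}$. With $W_i=\zeta W(\lambda^i[n])$ and $L_i=\zeta L(\lambda^i[n])$ we get
\[
\sum_{u\ge1}[\zeta W(\lambda^i[n])^u]=[W_{i+1}]-[W_{i+2}]+\dots\pm[W_s].
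\]
For $i=s$ the sum is empty, so $W_s=L_s$. For $i<s$, descending induction shows that the right-hand side equals $[L_{i+1}]$, so $\operatorname{rad}W_i\cong L_{i+1}$. Multiplying by $\eta$ gives b).

\medskip
Now let $p=0$. If $t\notin\{0,\dots,2k-2\}$, there are no $t$-pairs and $\SP_k(t)$ is semisimple by \cite[\S7]{OMR}, so a) and b) hold. For $t\in\{0,\dots,2k-2\}$ we compare with large characteristic, in the spirit of \cite{Ha2}. Choose a prime $p'>2k$ such that the integral Gram matrices of all the $\Delta_k(\lambda)$ have the same rank over $\Q$ and over $\mathbb F_{p'}$. Then each $L_k(\lambda)$ over $\mathbb F_{p'}$ is a reduction of $L_k(\lambda)$ over $\Q$. So the numbers $[\Delta_k(\lambda):L_k(\mu)]$ and $\dim e_kL_k(\mu)$ agree over the two fields. The $t$-pairs agree as well.

Over $\mathbb F_{p'}$, with $n$ admissible, both $e_k\Delta_k(\lambda)$ and $\eta W(\lambda[n])$ are reductions of $G_k(\lambda[n])$, so they have the same composition factors. Order all partitions as in \cite{OMR}: larger size is lower, and partitions of equal size are ordered by dominance. This order extends $\succeq$. For either cell structure, the label of a simple module is the least label of a cell module in which it occurs. Hence the two labellings of the simple modules coincide, and a) and b) over $\Q$ follow from the case already proved. They hold over $F$ because simple modules of a cellular algebra are absolutely simple.
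\end{proof}

The hypothesis on $p$ is needed. If $k>p$, then $[\Ds((p)):\Ls((p-1,1))]=d_{(p),(p-1,1)}=1$ for every $t$, although the two partitions have the same size.

\begin{example}
Let $p=k=2$, so that $\Lam=\{\emptyset,(1),(2)\}$ and $q=4$. For $t\equiv0,1,2,3\pmod4$ the decomposition matrices are
\[
\begin{pmatrix}1&1\\1&1\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0&1\\0&1&0\\0&0&1\end{pmatrix},\qquad
\begin{pmatrix}1&1&0\\0&1&1\\0&0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0&0\\0&1&0\\0&0&1\end{pmatrix}.
\]
In the first matrix the column of $\emptyset$ has been deleted.
\end{example}

\section{The blocks of $\SP_k(t)$}\label{s:bl}

In this section $p>0$, except in Corollary \ref{semisimple}. We view $\Pi(n,k)$ as a graph, with the adjacency \eqref{adj}.

\begin{lemma}\label{graph}
Let $n$ be admissible. Then $\Ds(\lambda)$ and $\Ds(\mu)$ lie in the same block if and only if $\lambda[n]$ and $\mu[n]$ lie in the same connected component of $\Pi(n,k)$.
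\end{lemma}

\begin{proof}
We first treat $\Qa_k(t)$, arguing as in \cite{LM}. Its blocks are the classes of the equivalence relation on $\Pi(n,k)$ generated by $d_{\alpha\beta}\ne0$, see \cite{GL}. For $\alpha,\beta\in\Pi(n,k)$ let $J'_{\alpha\beta}=\sum_{u\ge1}[W(\alpha)^u:L(\beta)]$. This is nonzero exactly when $\alpha\ne\beta$ and $d_{\alpha\beta}\ne0$. Since $\Pi(n,k)$ is closed upwards, $J'=JD$ as matrices indexed by $\Pi(n,k)$. From $J=J'D^{-1}$ we see that adjacent partitions lie in the same block. Conversely, if $\alpha\ne\beta$ and $d_{\alpha\beta}\ne0$, there is $\alpha'\lhd\alpha$ in $\Pi(n,k)$ with $J_{\alpha\alpha'}d_{\alpha'\beta}\ne0$. By induction on $\alpha$, the vertices $\alpha$ and $\beta$ are connected.

It remains to compare $\Qa_k(t)$ with $\SP_k(t)$. Both are split over $\mathbb F_p$, so we may take $F=\mathbb F_p$. Let $X$ be $Y_n$ or $S^kV_n$, formed over $\Z_p$, and let $A=\End_{\Z_p\Si_n}(X)$. Then $A/pA$ is $\Qa_k(t)$ or $\SP_k(t)$, respectively. By Lemma \ref{weights} a), the simple constituents of $\Q_p\otimes X$ are in both cases the $S(\alpha)$ with $\alpha\in\Pi(n,k)$. For $C\subseteq\Pi(n,k)$, let $z_C\in\Q_p\Si_n$ be the sum of the primitive central idempotents labelled by $C$. The $z_C$ give all the central idempotents of $\Q_p\otimes A$, and central idempotents of $A/pA$ lift to central idempotents of $A$. So $C$ labels the cell modules in a union of blocks if and only if $z_CX\subseteq X$.

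If $z_C$ preserves $Y_n$, then it preserves $S^kV_n$. Conversely, suppose that it preserves $S^kV_n$, and let $g\in S^jV_n$ with $j<k$. The polynomial $P=v_1^{k-j}+\dots+v_n^{k-j}$ is $\Si_n$-invariant, so $P\cdot z_Cg=z_C(Pg)$ has coefficients in $\Z_p$. As $P$ is nonzero modulo $p$, Gauss's lemma shows that $z_Cg$ has coefficients in $\Z_p$. Hence $z_C$ preserves $Y_n$.
\end{proof}

We now determine the components of $\Pi(n,k)$ for all $n,k\ge0$. For a $p$-core $\gamma$, let $r$ be the first index with $\gamma_r-\gamma_{r+1}\ne p-1$, and put $\delta=\gamma_r-\gamma_{r+1}+1$, so that $0<\delta<p$. For a partition $\sigma\ne\emptyset$ we set
\begin{equation}\label{theta}
\theta_\gamma(\sigma)=b(\gamma+p\sigma)+p\bigl(r-\ell(\sigma)\bigr)+\delta .
\end{equation}
Since $b(\sigma)-\ell(\sigma)+1=\sum_{i\ge1}\max(T_i(\sigma)-1,0)$ and $\delta<p$, we have
\begin{equation}\label{mono}
\sigma\unrhd\rho\ \Longrightarrow\ \theta_\gamma(\sigma)\le\theta_\gamma(\rho),\qquad\qquad
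\ell(\rho)>r\ \Longrightarrow\ \theta_\gamma(\rho)\le b(\gamma+p\rho).
\end{equation}

\begin{definition}\label{deftop}
Let $\lambda\in\Pi(n,k)$ have $p$-core $\gamma$ and $p$-weight $w$. We define $\tp_k(\lambda)$ by recursion on $n$. If $\lambda=\gamma+p\sigma$ for a partition $\sigma$ with $1\le\ell(\sigma)\le r$, let
\[k'=\lfloor(k-b(\gamma))/p\rfloor,\qquad\tau=\tp_{k'}(\sigma),\]
and if $\theta_\gamma(\tau)>k$ put $\tp_k(\lambda)=\gamma+p\tau$. In all other cases put $\tp_k(\lambda)=\gamma+(pw)$, the partition obtained by adding $pw$ nodes to the first row of $\gamma$.
\end{definition}

Fix $\gamma$ and $w\ge1$, and write $\theta=\theta_\gamma$. Let $B$ be the set of partitions with core $\gamma$ and weight $w$, and let
\[B_0=\{\gamma+p\sigma\mid\sigma\in\Par_w,\ \ell(\sigma)\le r\}\subseteq B .\]
Let $y_i=\gamma_i-i$. The beads $y_1,\dots,y_r$ are consecutive on one runner, which we call the \emph{first runner}, and $y_{r+1}=y_r-\delta$ is the largest bead on another runner.

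\begin{lemma}\label{moves}\leavevmode
\begin{description}
\item[a)] Two elements $\gamma+p\sigma$ and $\gamma+p\rho$ of $B_0$ are adjacent if and only if $\sigma$ and $\rho$ are adjacent.
\item[b)] Every $\mu\in B\setminus B_0$ is adjacent to some $\lambda\rhd\mu$.
\item[c)] If $\mu\in B\setminus B_0$ is adjacent to $\gamma+p\sigma\in B_0$, then $\theta(\sigma)\le b(\mu)$.
\item[d)] If $\gamma+p\sigma\in B_0\cap\Pi(n,k)$ and $\theta(\sigma)\le k$, then $\gamma+p\sigma$ is connected to $\gamma+(pw)$ in $\Pi(n,k)$.
\end{description}
\end{lemma}

\begin{proof}
a) The first $r$ beads of $\gamma+p\sigma$ are $y_1+p+p(\sigma_i-i)$, and the others do not depend on $\sigma$. So both valuations in \eqref{adj} are raised by one.

\medskip
b) Suppose that $\mu\in B$ is adjacent to no larger partition, and let $y$ be its largest bead. Let $z$ be a gap and $y'$ a bead with $z<y'<y$. Replacing $y,y'$ by $y+y'-z,z$ gives a larger partition, so $\val(y'-z)=\val(y-z)$ by \eqref{adj}. Now take for $z$ the smallest gap that has a larger bead on its own runner; it exists because $w\ge1$. Then all beads above $z$, say $s$ in number, lie on the runner of $z$. The core is obtained by sliding them to $z,z+p,\dots,z+(s-1)p$, and these are the $s$ largest beads of $\gamma$. Hence $s\le r$ and $\mu\in B_0$.

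\medskip
c) We claim that every $\mu\in B\setminus B_0$ satisfies
\begin{equation}\label{tails}
T_i(\mu)\ge T_i(\gamma)+p\quad(1\le i<r),\qquad T_r(\mu)\ge T_r(\gamma)+\delta .
\end{equation}
Indeed, $\mu$ arises from $\gamma$ by sliding beads up their runners, and performing only some of these slides gives a partition contained in $\mu$. There are two cases.
\begin{itemize}
\item A bead moves on a runner other than the first. Then $\mu$ contains the partition obtained from $\gamma$ by moving the largest bead $y\le y_{r+1}$ of that runner to $y+p$. As $y+p\le y_r+p-\delta$, the $p$ added nodes avoid the first $r-1$ rows, and at most $p-\delta$ of them lie in row $r$.
\item At least $r+1$ beads move on the first runner. Then $\mu$ contains the partition obtained from $\gamma$ by raising each of $y_1,\dots,y_r$ by $p$ and then moving $y_r-p$ to $y_r$. The last move adds $p$ nodes below row $r$.
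\end{itemize}
This proves \eqref{tails}. Now let $\lambda=\gamma+p\sigma$ be adjacent to $\mu$. We have $T_i(\lambda)=T_i(\gamma)$ for $i\ge\ell(\sigma)$. In particular $T_r(\lambda)<T_r(\mu)$, and as adjacent partitions are comparable, $\lambda\rhd\mu$. Thus
\[
b(\mu)-b(\lambda)\ge\sum_{i=\ell(\sigma)}^r\bigl(T_i(\mu)-T_i(\gamma)\bigr)\ge p\bigl(r-\ell(\sigma)\bigr)+\delta .
\]

d) We use descending induction on $\sigma$ in the dominance order. We may assume that $\ell=\ell(\sigma)\ge2$. Put $s=1$ if $\ell<r$, and $s=\sigma_r$ if $\ell=r$. Let $\rho$ be obtained from $\sigma$ by removing $s$ nodes from row $\ell$, so that $\ell(\rho)<r$. Let $\sigma'$ be obtained from $\rho$ by adding $s$ nodes to the first row.

Let $\mu$ be obtained from $\gamma+p\rho$ by moving the bead $y_{r+1}$ to $y_{r+1}+ps$. The new bead lies strictly between $y_r$ and $y_{r-1}+p\rho_{r-1}$, since $s=1$ or $s\le\rho_{r-1}$. So the move adds $ps-\delta$ nodes to row $r$ and $\delta$ nodes to row $r+1$. Therefore
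\[
b(\mu)=b(\gamma+p\sigma)+ps(r-\ell)+\delta=\theta(\sigma)\le k .
\]
Each of $\gamma+p\sigma$ and $\gamma+p\sigma'$ is obtained from $\mu$ by moving one bead up by $ps$ on the first runner and one bead down by $ps$ on another runner. In \eqref{adj}, exactly one of the two differences is then divisible by $p$, so both partitions are adjacent to $\mu$. Finally $\sigma'\rhd\sigma$, so $\gamma+p\sigma'\in\Pi(n,k)$, and $\theta(\sigma')\le k$ by \eqref{mono}. The induction hypothesis applies to $\sigma'$.
\end{proof}

\begin{theorem}\label{blocks}\leavevmode
\begin{description}
\item[a)] For $\lambda\in\Pi(n,k)$, the partition $\tp_k(\lambda)$ is the greatest element, in the dominance order, of the connected component of $\lambda$.
\item[b)] Let $t\in\Z_p$ and let $n$ be admissible. Then $\Ds(\lambda)$ and $\Ds(\mu)$ lie in the same block of $\SP_k(t)$ if and only if $\tp_k(\lambda[n])=\tp_k(\mu[n])$.
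\end{description}
\end{theorem}

\begin{proof}
Part b) follows from a) and Lemma \ref{graph}. We prove a) by induction on $n$. Adjacent partitions have the same core, so the case $w=0$ is clear, and for $w\ge1$ the component of $\lambda$ lies in $B$. Every element of $B$ contains $\gamma$, so $\gamma+(pw)$ is the greatest element of $B$. Let $C$ be its component.

Suppose that $\lambda\notin B_0$. By Lemma \ref{moves} b), there is an ascending path from $\lambda$ that ends with an edge from some $\mu\notin B_0$ to some $\gamma+p\sigma\in B_0$. This path stays in $\Pi(n,k)$. By c) of the Lemma, $\theta(\sigma)\le b(\mu)\le k$, and so $\lambda\in C$ by d).

Suppose now that $\lambda=\gamma+p\sigma\in B_0$. For $\rho\in\Par_w$ we have $b(\gamma+p\rho)\le k$ if and only if $\rho\in\Pi(w,k')$. Let $K$ be the component of $\sigma$ in $\Pi(w,k')$. By induction, its greatest element is $\tau=\tp_{k'}(\sigma)$. The second implication in \eqref{mono} shows that
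\begin{equation}\label{short}
\rho\in K\text{ and }\theta(\rho)>k\quad\Longrightarrow\quad\ell(\rho)\le r .
\end{equation}

If $\theta(\tau)>k$, then $\theta(\rho)>k$ for all $\rho\in K$ by \eqref{mono}, and hence $\gamma+pK\subseteq B_0$. By Lemma \ref{moves} a), this set is connected and is adjacent to no other element of $B_0\cap\Pi(n,k)$. By c), it is adjacent to no element of $\Pi(n,k)$ outside $B_0$. So it is the component of $\lambda$, and its greatest element is $\gamma+p\tau$.

If $\theta(\tau)\le k$, choose a path in $K$ from $\sigma$ to $\tau$, and let $\rho$ be its first vertex with $\theta(\rho)\le k$. The earlier vertices have length at most $r$ by \eqref{short}. The same holds for $\rho$. Otherwise $\rho\ne\sigma$, and the preceding vertex, being shorter than $\rho$ and comparable with it, would dominate $\rho$. By \eqref{mono}, this contradicts the choice of $\rho$. Now Lemma \ref{moves} a) connects $\lambda$ to $\gamma+p\rho$, and d) gives $\lambda\in C$.
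\end{proof}

\begin{example}
Let $p=2$, $k=4$ and $t=n=15$. We have $(11,4)=(1)+2(5,2)$ and $(5,2)=(1)+2(2,1)$, with $r=2$ and $\delta=1$ for the core $(1)$. Since $\theta_{(1)}((2,1))=3>2$, we get $\tp_2((5,2))=(5,2)$. Since $\theta_{(1)}((5,2))=5>4$, we get $\tp_4((11,4))=(11,4)$. Treating the other labels in the same way, we find the blocks
\[
\{\emptyset,(2),(1,1),(2,1)\},\qquad\{(4)\},\qquad\{(1),(3)\}.
\]
For all five labels $\lambda$ in the first two blocks, $\lambda[15]$ has $2$-core $(1)$.
\end{example}

\begin{corollary}\label{semisimple}
Over any field, $\SP_k(t)$ is semisimple if and only if \eqref{i3} holds.
\end{corollary}

\begin{proof}
A cellular algebra is semisimple if and only if the bilinear forms on its cell modules are nondegenerate, and the cell modules are then simple and pairwise non-isomorphic \cite[Theorem 3.8]{GL}.

For $p=0$ or $p>k$, Theorem \ref{chains} shows that this happens exactly when $\Lam$ contains no $t$-pair. The one-row partitions $(a)$ and $(a')$ with $0\le a<a'\le k$ form a $t$-pair when $t=a+a'-1$, and these values exhaust $\{0,\dots,2k-2\}$. The claim follows.

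Let $0<p\le k$, so that the first alternative in \eqref{i3} never holds. By Lemma \ref{graph} and \eqref{jantzen}, the algebra is semisimple exactly when $\Pi(n,k)$ has no edges. If $k>p$, then $(n-p,p)$ and $(n-p,p-1,1)$ are adjacent. Let $k=p$. By \eqref{adj}, for $0\le a<a'\le k$ the partitions $(n-a,a)$ and $(n-a',a')$ are adjacent if and only if
\[\val(a'-a)\ne\val(n+1-a-a').\]
For $p\ge3$ we can choose $a<a'<p$ with $a+a'-1\equiv n\pmod p$, and this gives an edge. For $p=k=2$ there are no other partitions in $\Pi(n,k)$, and there is no edge exactly when $n$ is odd and $\val(n-1)=1$.
\end{proof}

\section{Multiset partition algebras}\label{s:ms}

Fix $h\ge1$ and replace $S^kV_n$ by $S^k(V_n^{\oplus h})$. Monomials are now functions with values in $\mathbb N_0^h$. Lemma \ref{poly} and Theorem \ref{form} b) hold with the same proofs, and give an integral form $\mathcal{MP}_{k,h}$ of the multiset partition algebra of \cite{OZ}. Let $0=a_1<a_2\le a_3\le\cdots$ be the degrees of the monomials in $h$ variables, listed with multiplicity. Put
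\[
b_a(\lambda)=\sum_ia_i\lambda_i,\qquad
\theta^a_\gamma(\sigma)=b_a(\gamma+p\sigma)+p(a_r-a_{\ell(\sigma)})+\delta(a_{r+1}-a_r).
\]
For $h=1$ these are $b$ and $\theta_\gamma$.

\begin{theorem}
Let $p>0$. Theorems \ref{simples}, \ref{dec} and \ref{blocks} hold for $\mathcal{MP}_{k,h}(t)$, with $b$ and $\theta_\gamma$ replaced by $b_a$ and $\theta^a_\gamma$, and with $\Lam$ replaced by $\{\lambda\mid b_a(\lambda[n])\le k\}$.
\end{theorem}

\begin{proof}
Take $m\ge n$ with $a_m>k$, and index the basis of $E$ by the first $m$ monomials. Then \eqref{trunc} holds with $b_a$ in place of $b$. We have $b_a=\sum_i(a_{i+1}-a_i)T_i$, so the new label set is closed upwards. We go through the remaining places where the form of $b$ was used.

In Lemma \ref{weights}, choose $j\ge i$ with $a_j=a_i+k-b_a(\mu)$. This is possible because $b_a(\mu)\ge a_i$ and the sequence $a$ takes every value in $\mathbb N_0$. In Lemma \ref{graph}, take for $P$ the power sum in the first copy of $V_n$. The first implication in \eqref{mono} follows from
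\[
b_a(\sigma)-a_{\ell(\sigma)}=\sum_i(a_{i+1}-a_i)\max(T_i(\sigma)-1,0),
\]
and the second from $\delta<p$. In Lemma \ref{moves} c), summing \eqref{tails} with the coefficients $a_{i+1}-a_i$ gives $b_a(\mu)\ge\theta^a_\gamma(\sigma)$. In Lemma \ref{moves} d), the same partition $\mu$ satisfies
\[b_a(\mu)=b_a(\gamma+p\sigma)+ps(a_r-a_\ell)+\delta(a_{r+1}-a_r)=\theta^a_\gamma(\sigma),\]
since $s=1$ or $\ell=r$. All other steps are unchanged.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BH} G. Benkart, T. Halverson, Partition algebras $P_k(n)$ with $2k>n$ and the fundamental theorems of invariant theory for the symmetric group $S_n$, J. London Math. Soc. 99 (2019).
\bibitem{BDK} C. Bowman, M. De Visscher, O. King, The blocks of the partition algebra in positive characteristic, arXiv:1402.5157.
\bibitem{BDO} C. Bowman, M. De Visscher, R. Orellana, The partition algebra and the Kronecker coefficients, arXiv:1210.5579.
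\bibitem{CO} J. Comes, V. Ostrik, On blocks of Deligne's category $\underline{\mathrm{Rep}}(S_t)$, Adv. Math. 226 (2011).
\bibitem{DK} A. Day, J. R. Kujawa, Interpolating Schur algebras, arXiv:2606.24732.
\bibitem{Do} S. Donkin, Cellularity of endomorphism algebras of Young permutation modules, arXiv:2006.02259.
\bibitem{DW} W. F. Doran, D. B. Wales, The partition algebra revisited, J. Algebra 231 (2000).
\bibitem{GL} J. J. Graham, G. I. Lehrer, Cellular algebras, Invent. Math. 123 (1996).
\bibitem{Gr} J. A. Green, Polynomial representations of $GL_n$, Lecture Notes in Math. 830, Springer.
\bibitem{HR} T. Halverson, A. Ram, Partition algebras, European J. Combin. 26 (2005).
\bibitem{Ha1} N. Harman, Stability and periodicity in the modular representation theory of symmetric groups, arXiv:1509.06414.
\bibitem{Ha2} N. Harman, Deligne categories as limits in rank and characteristic, arXiv:1601.03426.
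\bibitem{Ja} G. D. James, On the decomposition matrices of the symmetric groups III, J. Algebra 71 (1981).
\bibitem{Jan} J. C. Jantzen, Representations of algebraic groups, second edition, AMS, 2003.
\bibitem{Ki} O. King, On the decomposition matrix of the partition algebra in positive characteristic, arXiv:1403.6691.
\bibitem{KX1} S. K\"onig, C. Xi, On the structure of cellular algebras, in: Algebras and modules II, CMS Conf. Proc. 24 (1998).
\bibitem{KX2} S. K\"onig, C. Xi, When is a cellular algebra quasi-hereditary?, Math. Ann. 315 (1999).
\bibitem{LM} S. Lyle, A. Mathas, Blocks of cyclotomic Hecke algebras, Adv. Math. 216 (2007).
\bibitem{Ma} P. Martin, The structure of the partition algebras, J. Algebra 183 (1996).
\bibitem{MW} P. Martin, D. Woodcock, The partition algebras and a new deformation of the Schur algebras, J. Algebra 203 (1998).
\bibitem{Mat} A. Mathas, Iwahori--Hecke algebras and Schur algebras of the symmetric group, AMS, 1999.
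\bibitem{MS} A. Mathas, M. Soriano, Blocks of the truncated $q$-Schur algebras of type A, arXiv:1304.3995.
\bibitem{NPS} S. Narayanan, D. Paul, S. Srivastava, The multiset partition algebra, arXiv:1903.10809.
\bibitem{OZ} R. Orellana, M. Zabrocki, Howe duality of the symmetric group and a multiset partition algebra, arXiv:2007.07370.
\bibitem{OMR} K. Orme\~no Bast\'ias, P. Martin, S. Ryom-Hansen, On the spherical partition algebra, arXiv:2402.01890.
\bibitem{Sh} A. Shalile, On the modular representation theory of the partition algebra, arXiv:1403.5132.
\end{thebibliography}

\end{document}
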